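\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite,dsfont,hyperref}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Def}{\mathcal{D}}
\numberwithin{equation}{section}

\title{{\bf Quantum Entropic Ambiguities:\\ A Sharp $H$-Theorem for Every Spin}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A state on the observables of a molecule can be represented by many density matrices with different entropies. For the ground doublet of ethylene, it was argued that rotations of the electron cloud push this entropy towards its Boltzmann maximum. We determine how fast this happens when the doublet is replaced by any spin $j$. The main result bounds the entropy deficit $\log(2j+1)-S(\rho)$ by the multipole weights of $\sqrt\rho$, with harmonic numbers as coefficients. It is a matrix version of Beckner's conformal logarithmic Sobolev inequality on the two-sphere. It implies that under rotational noise of any anisotropy, and with any Hamiltonian, the deficit decays at twice the spectral gap of the noise. This rate is optimal for every $j$. We also obtain an explicit contraction factor, independent of $j$, for the stochastic map of the ethylene model, and a lower bound on the entropy that the electrons induce.
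\end{abstract}

\section{Introduction}

Following an observation of Sorkin, Balachandran, de Queiroz and Vaidya \cite{BQV1} showed that the entropy attached to a state through its GNS representation is ambiguous when an irreducible representation occurs more than once. They then worked out the case of ethylene \cite{BQV2}, where the multiplicity space has spin $1/2$. They argued that the electron cloud produces mixed states on this space, and that its rotations act on their weights by stochastic maps which drive the entropy to its maximum. Later work described such changes as quantum operations \cite{BBRT} and singled out a minimal entropy \cite{FGK}. None of these papers gives a rate of approach to the maximum.

Let $\rho$ be a density matrix on the spin $j$ representation $V_j$, of dimension $N=2j+1\geq2$. Its \emph{entropy deficit} is $\Def(\rho)=\log N-S(\rho)$, where $S(\rho)=-\Tr\rho\log\rho$. Let $w_l$ be the squared Hilbert--Schmidt norm of the angular momentum $l$ component of $\sqrt\rho$.

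Our main result is that {\it for every $j$ and every $\rho$,
\begin{equation}\label{main}
\Def(\rho)\;\leq\;2\sum_{l=1}^{2j}h_l\,w_l,\qquad h_l=1+\frac12+\dots+\frac1l,
\end{equation}
with equality only for $\rho=\mathds{1}/N$.} It has the following consequences.
\begin{itemize}
\item[a)] Under random rotations with diffusion constants $\gamma_1\leq\gamma_2\leq\gamma_3$ about three orthogonal axes, and with any Hamiltonian,
\[
\Def(\rho(t))\leq e^{-2(\gamma_1+\gamma_2)t}\,\Def(\rho(0)).
\]
The exponent is optimal for every $j$ and every choice of the $\gamma_a$.
\item[b)] For every $j$, the stochastic map of \cite{BQV2} for a rotation that tilts the third axis by $\theta$ multiplies the deficit by at most $2/(1+\sqrt{1+2\sin^2\theta})$.
\item[c)] The entropy induced by the electrons is bounded below in terms of the joint angular momentum of the multiplicity space and the cloud.
\end{itemize}

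The evolution in a) also describes the depolarization of light and of large spins \cite{RL,DM}. For $j=1/2$, both (\ref{main}) and a) are known qubit results \cite{Gross,King}. For general $j$, the known rates that are uniform in $j$ come from transferring inequalities on the group $SU(2)$ \cite{BJLRS,GR,GG,GJLL}. For isotropic noise $\gamma_a=\gamma$, the Ricci curvature bound used there yields the rate $\gamma$, whereas a) gives the exact value $4\gamma$. For $\gamma_1=0$ and $\gamma_2=\gamma_3$, refs.~\cite{GG,GJLL} give a positive rate but not its optimal value. Those results allow an entangled reference system, which ours do not. The recent sharp inequalities on matrix algebras in \cite{Yao} concern other generators.

The matrices on $V_j$ form the fuzzy sphere \cite{Madore}. On the ordinary sphere, the inequality with the coefficients $2h_l$ is due to Beckner \cite{Beckner}. It comes from the conformally invariant Hardy--Littlewood--Sobolev inequality, and we need a different route at finite $j$. We first reduce to diagonal matrices, following the method of De Palma, Trevisan and Giovannetti \cite{DTG} and close to the work of Abreu \cite{Abreu} on the channels of Lieb and Solovej \cite{LS}. We then prove a discrete entropy inequality which, like (\ref{main}), is to our knowledge new.

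Section 2 describes the multiplicity space and its dynamics. Section 3 carries out the reduction to diagonal matrices. Section 4 proves the discrete inequality and with it (\ref{main}). Section 5 returns to the electron cloud and derives a), b) and c).

\section{The Multiplicity Space of a Molecule}

\subsection{Many Density Matrices for One State}

A rigid molecule has configuration space $\mathcal{Q}=SU(2)/H^*$. Its algebra of observables $\mathcal{A}$ is generated by functions on $\mathcal{Q}$ and by rotations acting on the left. It acts on $L^2(SU(2))$ and commutes with the right action of $H^*$ \cite{BQV2}.

Fix $j$ and a row index $\sigma$ of the rotation matrices, and put $|m)=\sqrt N\,D^j_{\sigma m}$. Under right translations, these $N$ orthonormal vectors span a copy of $V_j$. If $V_j$ stays irreducible under $H^*$, Schur's lemma gives
\begin{equation}
(m|a|m')=\omega(a)\,\delta_{mm'},\qquad a\in\mathcal{A}.
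\end{equation}
Every density matrix $\rho$ on $V_j$ then defines the same state $\omega$ on $\mathcal{A}$, while $S(\rho)$ can be anything between $0$ and $\log N$. This is the ambiguity we study. The different $\rho$ are distinguished only after $\mathcal{A}$ is enlarged by its commutant.

Irreducibility holds for $j=1/2$ in ethylene. It holds for $j\leq1$, $j\leq3/2$ and $j\leq5/2$ for tetrahedral, octahedral and icosahedral shapes respectively. If only rotations are observed, we may take $H^*=SU(2)$, and then every $j$ occurs, also for ethylene.

\subsection{Two Kinds of Dynamics}

With the electrons included, a wave function is $\Psi=\sum_m|m)\otimes\chi^m$. It induces the density matrix $\rho_{mm'}=\langle\chi^{m'}|\chi^m\rangle$. We adopt from \cite{BQV2} the rule that a rotation $v$ acts by $\chi^m\mapsto\sum_{m'}D^j_{mm'}(v)\chi^{m'}$. It conjugates $\rho$ by $D^j(v)$ and so preserves $S(\rho)$. Entropy grows only if some information is discarded, and we consider two ways of doing so.

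In the first, the off-diagonal elements of $\rho$ are erased after each rotation. The diagonal weights $\lambda$ then evolve by the stochastic map of \cite{BQV2}:
\begin{equation}\label{T}
\lambda\mapsto T(v)\lambda,\qquad T(v)_{mm'}=|D^j_{mm'}(v)|^2 .
\end{equation}

In the second, the rotations are generated by a Gaussian white noise field $B_a(t)$, coupled to the spin matrices $J_a$, with covariance $2\Gamma_{ab}(t)\delta(t-t')$. Averaging over the field gives
\begin{equation}\label{master}
\dot\rho=-i[K(t),\rho]-\mathcal{L}_t\rho,\qquad
\mathcal{L}_t\rho=\sum_{a,b}\Gamma_{ab}(t)\,[J_a,[J_b,\rho]] .
\end{equation}
Here $K(t)$ is any Hermitian matrix and $\Gamma(t)$ is real, symmetric and positive semidefinite. Both are piecewise continuous in $t$.

\subsection{Multipoles}

We give matrices the scalar product $\langle X,Y\rangle=\Tr X^\dagger Y$ and its norm. The maps $L_aX=[J_a,X]$ are self-adjoint and generate rotations. Under them the matrices split into irreducible subspaces $\mathcal{M}_l$ of spin $l=0,1,\dots,2j$. If $\Pi_l$ projects on $\mathcal{M}_l$, then $w_l=\|\Pi_l\sqrt\rho\|^2$ and $\sum_lw_l=1$. With $h_0=0$, define
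\begin{equation}
\Delta=\sum_aL_a^2=\sum_ll(l+1)\,\Pi_l,\qquad \Lambda=\sum_l2h_l\,\Pi_l .
\end{equation}
Then (\ref{main}) reads $\Def(\rho)\leq\langle\sqrt\rho,\Lambda\sqrt\rho\rangle$.

Label the eigenvectors of $J_3$ by $k=j+1-m=1,\dots,N$, so that $|\langle k|J_+|k+1\rangle|^2=k(N-k)$. Then $\Delta$ preserves diagonal matrices and acts on their entries $x_k$ by
\begin{equation}\label{diag}
(\Delta x)_k=k(N-k)(x_k-x_{k+1})+(k-1)(N-k+1)(x_k-x_{k-1}).
\end{equation}

\section{Rearrangement of Density Matrices}

For Hermitian $X$, let $X^\downarrow$ be the diagonal matrix with the eigenvalues of $X$ in decreasing order. We show that passing from $X$ to $X^\downarrow$ cannot increase $\langle X,\Lambda X\rangle$. We treat projectors first and then general matrices.

\subsection{Rank $r$ Projectors}

Let $E$ be an orthogonal projector of rank $r$, with $0<r<N$. On $\mathds{C}^2\otimes V_j$, the operator $\sum_a\tau_a\otimes J_a$, with $\tau_a$ the Pauli matrices, has eigenvalues $j$ and $-(j+1)$. Hence
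\begin{equation}
F=\frac1N\Big(\sum_a\tau_a\otimes J_a+j+1\Big)
\end{equation}
is a projector. Put $\hat E=\mathds{1}\otimes E$, and let $q_1,\dots,q_{2r}\in[0,1]$ be the eigenvalues of $\hat EF\hat E$ on the range of $\hat E$. Since $\Tr\tau_a=0$ and $\Tr\tau_a\tau_b=2\delta_{ab}$,
\begin{align}
\sum_iq_i&=\frac{2r(j+1)}N=r+\frac rN,\label{qsum}\\
\sum_iq_i(1-q_i)&=\|(\mathds{1}-\hat E)F\hat E\|^2=\frac2{N^2}\sum_a\|(\mathds{1}-E)J_aE\|^2=\frac{\langle E,\Delta E\rangle}{N^2}.
\end{align}

The function $\sum_iq_i(1-q_i)$ is concave. Its minimum on the section of the cube $[0,1]^{2r}$ given by (\ref{qsum}) is therefore attained at a vertex of that section. At a vertex at most one $q_i$ differs from $0$ and $1$, and by (\ref{qsum}) it equals $r/N$. The minimum is thus $(r/N)(1-r/N)$, and {\it every projector of rank $r$ satisfies the isoperimetric inequality}
\begin{equation}\label{iso}
\langle E,\Delta E\rangle\geq r(N-r).
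\end{equation}

We also note that for nested projectors $E\leq E'$,
\begin{equation}\label{nested}
\langle E,\Delta E'\rangle=\langle E',\Delta E\rangle=2\sum_a\Tr EJ_a(\mathds{1}-E')J_a\geq0 .
\end{equation}

\subsection{General Hermitian Matrices}

Let $X(t)=e^{-t\Delta}X$ have eigenvalues $x_1\geq\dots\geq x_N$. Put $s_r=x_1+\dots+x_r$ and $s_0=0$. Let $E_r$ project on the first $r$ eigenvectors, so that
\begin{equation}\label{layer}
X(t)=x_N\mathds{1}+\sum_{r=1}^{N-1}(x_r-x_{r+1})E_r .
\end{equation}
The matrix $X(t)$ is Hermitian and analytic in $t$. By Rellich's theorem its eigenvalues and eigenvectors can be chosen analytic, and their order changes only at isolated times. At all other times $\dot s_r=-\langle E_r,\Delta X(t)\rangle$. Inserting (\ref{layer}) and using (\ref{iso}) and (\ref{nested}), we get
\begin{equation}\label{sub}
\dot s_r\leq-r(N-r)(x_r-x_{r+1})=r(N-r)(s_{r+1}-2s_r+s_{r-1}).
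\end{equation}

Let $\tilde s_r(t)$ be the sum of the first $r$ diagonal entries of $e^{-t\Delta}X^\downarrow$. By (\ref{diag}), the $\tilde s_r$ obey (\ref{sub}) with equality. The differences $\delta_r=s_r-\tilde s_r$ are continuous, and vanish at $t=0$ and for $r=0,N$. They obey $\dot\delta=M\delta-f$, where $f_r\geq0$ and $M$ is a constant matrix with non-negative off-diagonal entries. All entries of $e^{tM}$ are then non-negative, so $\delta(t)=-\int_0^te^{(t-t')M}f(t')\,dt'\leq0$. Hence
\begin{equation}\label{major}
s_r(t)\leq\tilde s_r(t)\qquad\text{for all }r\text{ and }t\geq0 .
\end{equation}

Thus {\it $e^{-t\Delta}X$ is majorized by $e^{-t\Delta}X^\downarrow$.} In particular $S(e^{-t\Delta}\rho)\geq S(e^{-t\Delta}\rho^\downarrow)$. For pure $\rho$, the matrix $\rho^\downarrow$ is a spin coherent state. By concavity of $S$, coherent states therefore have the least entropy at every time under isotropic noise.

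Ky Fan's principle gives $\Tr E_r(0)X(t)\leq s_r(t)\leq\tilde s_r(t)$. Expanding $X$ by (\ref{layer}) at $t=0$, we conclude that
\begin{equation}\label{heat}
\langle X,e^{-t\Delta}X\rangle\leq\langle X^\downarrow,e^{-t\Delta}X^\downarrow\rangle .
\end{equation}

\subsubsection*{Remark}
{\it The comparison of partial sums is the method of \cite{DTG} for bosonic channels. Abreu \cite{Abreu} proves the analogous majorization for the channel from spin $j$ to spin $j+1/2$. That channel is built from the same projector $F$, and (\ref{iso}) is closely related to his one-step theorem.}

\subsection{From $\Delta$ to $\Lambda$}

For real $l\geq0$ and $u>0$ we have
\begin{equation}\label{hl}
h_l=\int_0^\infty\frac{1-e^{-lu}}{e^u-1}\,du,\qquad
e^{-lu}=\int_0^\infty\frac{u\,e^{u/2-u^2/4t-t/4}}{\sqrt{4\pi t^3}}\;e^{-tl(l+1)}\,dt .
\end{equation}
The first formula also defines $h_l$ for non-integer $l$. The second is the usual subordination formula for $e^{-u(l+1/2)}$, and $l=0$ shows that its kernel is a probability density in $t$. Combining them, there is a positive measure $\nu$, independent of $l$, with
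\begin{equation}\label{nu}
2h_l=\int_0^\infty\big(1-e^{-tl(l+1)}\big)\,d\nu(t).
\end{equation}
Hence $\Lambda=\int(1-e^{-t\Delta})\,d\nu(t)$. Since $\|X\|=\|X^\downarrow\|$, (\ref{heat}) gives
\begin{equation}\label{PS}
\langle X,\Lambda X\rangle\geq\langle X^\downarrow,\Lambda X^\downarrow\rangle .
\end{equation}

\section{The Entropy Inequality}

\subsection{Diagonal Matrices}

Regard a diagonal matrix as a polynomial in $k$ of degree less than $N$. Let $Y_0,\dots,Y_{N-1}$ be the orthogonal polynomials for the counting measure on $\{1,\dots,N\}$. Suppose a symmetric operator sends each $k^l$ to $c_lk^l$ plus terms of lower degree. Then each $Y_l$ is an eigenvector, with eigenvalue $c_l$.

For (\ref{diag}) we find $c_l=l(l+1)$. So $Y_l$ spans the diagonal matrices in $\mathcal{M}_l$.

Now consider the symmetric operator $x_k\mapsto\sum_{k'\neq k}(x_k-x_{k'})/|k-k'|$. It sends $k^l$ to
\begin{equation}
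\sum_{i=0}^{l-1}k^{l-1-i}\Big(\sum_{k'=1}^{k-1}k'^{\,i}-\sum_{k'=k+1}^{N}k'^{\,i}\Big).
\end{equation}
The bracket is a polynomial in $k$ with leading term $2k^{i+1}/(i+1)$, so $c_l=2h_l$. (This spectrum is familiar from the non-compact Heisenberg chain \cite{Beisert}.) The operator is therefore the restriction of $\Lambda$ to diagonal matrices, and for real $x$,
\begin{equation}\label{form}
\langle x,\Lambda x\rangle=\sum_{k<k'}\frac{(x_k-x_{k'})^2}{k'-k}.
\end{equation}

We will write the entropy also as a sum over pairs $k<k'$, and compare the two sums pair by pair.

\subsection{A Single Pair}

Let $\phi(x)=x\log x$, with $\phi(0)=0$. For an integer $d\geq1$ and $a,b,s\geq0$, set
\begin{equation}
G_d(a,b,s)=\phi(s+a+b)-\phi(s+a)-\phi(s+b)+\phi(s)+\frac{(\sqrt a-\sqrt b)^2}d .
\end{equation}
For $d=1$ we always take $s=0$ and regard $G_1$ as a function of $a$ and $b$. Each $G_d$ is continuous, symmetric in $a$ and $b$, and homogeneous of degree one. Let $\ell_d$ be its differential at $(a,b,s)=(1,1,d-1)$, regarded as a linear form. We claim that
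\begin{equation}\label{pair}
G_d(a,b,s)\geq\ell_d(a,b,s),\qquad\text{with strict inequality if }a\neq b .
\end{equation}

By homogeneity, symmetry and continuity, we may take $a=1+t$, $b=1-t$ and $s=u-1$, with $0\leq t\leq1$ and $u\geq1$. Then $G_d$ becomes
\begin{equation}
g(u,t)=\phi(u+1)+\phi(u-1)-\phi(u+t)-\phi(u-t)+\frac2d\big(1-\sqrt{1-t^2}\big).
\end{equation}
For $t<1$ its derivatives are
\begin{equation}\label{der}
\partial_ug=\log\Big(1-\frac{1-t^2}{u^2-t^2}\Big),\qquad
\partial_tg=\frac{2t}{d\sqrt{1-t^2}}-\log\frac{u+t}{u-t}.
\end{equation}

Let $d\geq2$ and put $c=-\log(1-d^{-2})$. By Euler's relation and (\ref{der}), $\ell_d=g(d,0)-c(u-d)$ on the plane $a+b=2$. So we must show that $\Phi(u,t)=g(u,t)+cu$ is at least $\Phi(d,0)$.

For fixed $t<1$, $\partial_ug$ increases with $u$. Hence $\Phi$ is smallest where $\partial_ug=-c$, that is, at
\begin{equation}\label{ut}
u_t=\sqrt{t^2+d^2(1-t^2)}>1,\qquad u_0=d .
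\end{equation}
Define $y\geq0$ by $\sinh y=t/(d\sqrt{1-t^2})$. Then $\cosh y=u_t/(d\sqrt{1-t^2})$, so that $(u_t+t)/(u_t-t)=e^{2y}$. Since $\partial_u\Phi$ vanishes at $u_t$,
\begin{equation}\label{key}
\frac{d}{dt}\,\Phi(u_t,t)=\partial_tg(u_t,t)=2(\sinh y-y)>0\qquad\text{for }0<t<1 .
\end{equation}
Thus $\Phi(u,t)\geq\Phi(u_t,t)\geq\Phi(d,0)$, and the last inequality is strict for $t>0$. Letting $t$ increase to $1$ gives the strict inequality at $t=1$ as well.

For $d=1$ we have $u=1$, which is also the value of the square root in (\ref{ut}), and $\ell_1=g(1,0)$. The formula $\partial_tg=2(\sinh y-y)$ still holds, so $g(1,t)>g(1,0)$ for $t>0$. This proves (\ref{pair}).

\subsection{The Sum over Pairs}

Take $p_1,\dots,p_N\geq0$, and let $s_{kk'}$ be the sum of the $p_i$ with $k<i<k'$. Define
\begin{equation}
G(p)=\sum_{k<k'}G_{k'-k}(p_k,p_{k'},s_{kk'}).
\end{equation}
For fixed $k$, the terms containing $\phi$ telescope in $k'$ to
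\[
\phi(p_k+\dots+p_N)-\phi(p_{k+1}+\dots+p_N)-\phi(p_k).
\]
Summing over $k$ gives
\begin{equation}\label{Gp}
G(p)=\phi\Big(\sum_kp_k\Big)-\sum_k\phi(p_k)+\sum_{k<k'}\frac{(\sqrt{p_k}-\sqrt{p_{k'}})^2}{k'-k}.
\end{equation}

At $p=(1,\dots,1)$, the arguments of $G_d$ are exactly $(1,1,d-1)$. The forms $\ell_{k'-k}(p_k,p_{k'},s_{kk'})$ therefore add up to the differential of $G$ at that point. By (\ref{Gp}), every partial derivative of $G$ there equals $\log N$. So (\ref{pair}) gives $G(p)\geq\log N\sum_kp_k$.

Thus {\it every probability vector $p$ satisfies
\begin{equation}\label{discrete}
\log N+\sum_kp_k\log p_k\;\leq\;\sum_{k<k'}\frac{(\sqrt{p_k}-\sqrt{p_{k'}})^2}{k'-k},
\end{equation}
with equality only if $p$ is uniform.}

Now let $p$ be the ordered spectrum of $\rho$. By (\ref{discrete}), (\ref{form}) and (\ref{PS}),
\begin{equation}
\Def(\rho)\leq\big\langle(\sqrt\rho)^\downarrow,\Lambda(\sqrt\rho)^\downarrow\big\rangle\leq\langle\sqrt\rho,\Lambda\sqrt\rho\rangle .
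\end{equation}
This proves (\ref{main}), including its equality case.

\subsubsection*{Remark}
{\it The inequality is tight at both ends. For $\rho=(\mathds{1}+\epsilon J_3)/N$, both sides equal $\epsilon^2\Tr J_3^2/(2N)+o(\epsilon^2)$, so the factor $2$ cannot be lowered for any $j$. For a coherent state, the left side is $\log N$ and, by (\ref{form}), the right side is $h_{N-1}$. These differ by less than Euler's constant.}

\section{Dynamics of the Entropy: the Electron Cloud}

\subsection{Impurity from Low Angular Momentum}

Suppose the cloud has spin $j'$, and put $N'=2j'+1$. Let $\Psi\in V_j\otimes V_{j'}$ be a unit vector. Let $\vec R$ generate the simultaneous rotations of both factors, and write $\vec R^{\,2}=R(R+1)$.

View $\Psi$ as a rectangular matrix $X=\sum_kx_k|e_k\rangle\langle e_k'|$ with singular values $x_k$. A rotation acts by $X\mapsto UXU'^\dagger$, where $U$ and $U'$ have spins $j$ and $j'$. The matrices $\rho=XX^\dagger$ and $\rho'=X^\dagger X$ have the same entropy. We compare $X$ with $\sqrt\rho$ and $\sqrt{\rho'}$, as is done in \cite{BDR,Fang}:
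\begin{align}
|\langle X,UXU'^\dagger\rangle|&\leq\frac12\sum_{k,i}x_kx_i\big(|\langle e_k|U|e_i\rangle|^2+|\langle e_k'|U'|e_i'\rangle|^2\big)\nonumber\\
&=\frac12\langle\sqrt\rho,U\sqrt\rho\,U^\dagger\rangle+\frac12\langle\sqrt{\rho'},U'\sqrt{\rho'}\,U'^\dagger\rangle .
\end{align}
Averaging the rotation against the heat kernel of $SU(2)$, which is a probability density, produces $e^{-t\vec R^{\,2}}$ on the left and $e^{-t\Delta}$ on the right. We subtract from $1$, integrate against $\nu$ of (\ref{nu}), and apply (\ref{main}) to $\rho$ and $\rho'$. The result is
\begin{equation}
S(\rho)\geq\tfrac12\log(NN')-2\,\langle\Psi|h_R|\Psi\rangle .
\end{equation}

For $j'=j$, $R$ takes integer values $l$, and $2h_l\leq l(l+1)$. So $S(\rho)\geq\log N-\langle\vec R^{\,2}\rangle$. Thus {\it a small joint angular momentum forces the entropy close to its Boltzmann value}, which makes the emergence of mixed states in \cite{BQV2} quantitative.

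\subsection{Fluctuating Fields}

Consider (\ref{master}) at a given time. Choose axes in which $\Gamma$ is diagonal, with entries $\gamma_1\leq\gamma_2\leq\gamma_3$. This does not change the $w_l$. Put $\kappa=\gamma_1+\gamma_2$. On $\mathcal{M}_l$ the $L_a$ are spin $l$ matrices, so $L_1^2\leq l^2$ and
\begin{equation}\label{top}
\mathcal{L}=\sum_a\gamma_aL_a^2\;\geq\;\gamma_2\,l(l+1)-(\gamma_2-\gamma_1)L_1^2\;\geq\;\gamma_2\,l+\gamma_1l^2\;\geq\;\kappa\,l .
\end{equation}
Since $\mathcal{L}J_3=\kappa J_3$, the spectral gap of $\mathcal{L}$ is exactly $\kappa$.

Let $\bar l=\sum_ll\,w_l$. As $h_l\leq l$, (\ref{main}) and (\ref{top}) give the logarithmic Sobolev inequality
\begin{equation}\label{LSI}
\langle\sqrt\rho,\mathcal{L}\sqrt\rho\rangle\;\geq\;\kappa\,\bar l\;\geq\;\frac\kappa2\,\Def(\rho).
\end{equation}
The states $(\mathds{1}+\epsilon J_3)/N$ show that the constant $\kappa/2$ is optimal.

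The evolution (\ref{master}) preserves positivity and $\mathds{1}$, so an invertible $\rho(0)$ stays invertible. We assume invertibility, and the general case follows by continuity. The Hamiltonian does not contribute to $\dot S$. Let $\rho$ have eigenvalues $p_k$ and eigenvectors $e_k$. Using $(x-y)(\log x-\log y)\geq4(\sqrt x-\sqrt y)^2$, we find
\begin{align}
-\dot\Def&=\sum_a\gamma_a\sum_{k,i}|\langle e_k|J_a|e_i\rangle|^2(p_k-p_i)(\log p_k-\log p_i)\nonumber\\
&\geq4\langle\sqrt\rho,\mathcal{L}\sqrt\rho\rangle\;\geq\;4\kappa\,\bar l\;\geq\;2\kappa\,\Def .\label{prod}
\end{align}

Hence {\it for every spin, every initial state and every Hamiltonian $K(t)$,
\begin{equation}\label{H}
\Def(\rho(t))\leq e^{-2\Theta(t)}\,\Def(\rho(0)),\qquad\Theta(t)=\int_0^t\big(\gamma_1+\gamma_2\big)(t')\,dt' .
\end{equation}}
For $K=0$ and constant $\Gamma$, the solution $\rho(t)=(\mathds{1}+\epsilon e^{-\kappa t}J_3)/N$ saturates (\ref{H}) as $\epsilon\to0$. So the exponent is optimal, and a) is proved.

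The slow growth of $h_l$ gives more when the deficit is large. Let $\tilde h$ be the piecewise linear interpolation of the $h_l$ between integers. It is concave, with $\tilde h(1)=1$ and $\tilde h(x)\leq1+\log x$ for $x\geq1$. Jensen's inequality and (\ref{main}) give $\Def\leq2\tilde h(\bar l)$.

While $\Def>2$, we therefore have $\bar l\geq e^{\Def/2-1}$, and (\ref{prod}) gives $\frac{d}{dt}e^{1-\Def/2}\geq2\kappa$. So $\Def\leq2$ by the time $\Theta=1/2$. Applying (\ref{H}) from that time on,
\begin{equation}
\Def(\rho(t))\leq2\,e^{1-2\Theta(t)}\qquad\text{whenever }\Theta(t)\geq\tfrac12 .
\end{equation}
This bound involves neither $j$ nor the initial state.

\subsection{The Stochastic Map}

We turn to (\ref{T}). Let $\theta$ be the angle between the third axis and its image under $v$. The map $T=T(v)$ rotates a diagonal matrix and projects it back on the diagonal. Since $Y_l$ is the weight zero vector of $\mathcal{M}_l$,
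\begin{equation}
TY_l=D^l_{00}(v)\,Y_l=P_l(\cos\theta)\,Y_l ,
\end{equation}
where $P_l$ is the Legendre polynomial. In particular $T$ is symmetric. We compare it with $e^{-\tau\Lambda}$.

\subsubsection*{A Bound on Legendre Polynomials}

We use Martin's inequality \cite{Martin},
\begin{equation}\label{martin}
|P_l(\cos\theta)|\leq\big(1+l(l+1)\sin^2\theta\big)^{-1/4},
\end{equation}
and include a proof by Sonin's method. Let $l\geq1$ and $0\leq x<1$, which suffices by parity. Put $n=l(l+1)$, $W=1+n(1-x^2)$, $\xi=1-1/W$ and $z=W^{1/4}P_l$. Legendre's equation becomes $(\alpha z')'+\beta z=0$, where $\alpha=(1-x^2)W^{-1/2}$ and
\begin{equation}
\alpha\beta=\xi^2\Big[\frac94+\frac3{2n}-\frac54\Big(1+\frac1n\Big)\xi\Big].
\end{equation}
Since $0<(1+1/n)\xi\leq1$, this is positive and increasing in $\xi$, hence decreasing in $x$. The function $z^2+\alpha z'^2/\beta$ has derivative $-(\alpha\beta)'z'^2/\beta^2\geq0$. It tends to $1$ as $x\to1$, because $z(1)=1$, $z'(1)=0$ and $\alpha/\beta$ stays bounded. So $z^2\leq1$, which is (\ref{martin}).

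Next, $3^{h_l}\leq l^2+l+1$. This is an equality for $l=1$, and follows by induction from
\[
3^{1/(l+1)}\leq1+\frac2{l+1}\leq\frac{l^2+3l+3}{l^2+l+1}.
\]
By convexity in $s$, it extends to $(1+2s)^{h_l}\leq1+l(l+1)s$ for $0\leq s\leq1$. With (\ref{martin}) we obtain, for all $l$,
\begin{equation}\label{dom}
|P_l(\cos\theta)|\leq e^{-2\tau h_l},\qquad\text{where }e^{8\tau}=1+2\sin^2\theta .
\end{equation}

\subsubsection*{Contraction of the Deficit}

Let $\mathds{E}$ and $\|\cdot\|_q$ refer to the uniform probability on $\{1,\dots,N\}$. By (\ref{form}) and (\ref{discrete}), the reversible Markov chain with generator $-\Lambda$ satisfies
\[
\mathds{E}\big[f^2\log(f^2/\mathds{E}f^2)\big]\leq\mathds{E}[f\Lambda f].
\]
Gross's theorem \cite{Gross}, in the form of \cite[Theorem 3.5]{DSC}, states that this implies $\|e^{-\tau\Lambda}f\|_q\leq\|f\|_2$ for $q=1+e^{4\tau}$. By (\ref{dom}), $e^{\tau\Lambda}T$ is a contraction for $\|\cdot\|_2$. Hence
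\begin{equation}
\|Tf\|_q\leq\|f\|_2,\qquad q=1+\sqrt{1+2\sin^2\theta}.
\end{equation}

The passage from such a bound to entropy is standard \cite{AG,Salez}. Take $\lambda>0$, and put $\mu=N\lambda$ and $f=\sqrt{T\mu}$, so that $\|f\|_2=1$. We use the symmetry of $T$, then Jensen's inequality, then the Gibbs variational principle:
\begin{align}
\Def(T\lambda)=2\,\mathds{E}[\mu\,T\log f]&\leq\frac2q\,\mathds{E}\big[\mu\log(Tf)^q\big]\nonumber\\
&\leq\frac2q\Big(\mathds{E}[\mu\log\mu]+\log\|Tf\|_q^q\Big)\leq\frac2q\,\Def(\lambda).
\end{align}
By continuity, {\it for every spin and all weights $\lambda$,}
\begin{equation}\label{step}
\Def(T(v)\lambda)\leq\frac{2}{1+\sqrt{1+2\sin^2\theta}}\;\Def(\lambda).
\end{equation}

This is b). Each step removes at least the fraction $(2-\sqrt3)\sin^2\theta$ of the deficit. The weights $\lambda_m=(1+\epsilon m)/N$ with $\epsilon\to0$ show that no fraction larger than $\sin^2\theta$ is possible. So (\ref{step}) has the right dependence on $\theta$, although we do not claim that its constant is optimal.

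\subsubsection*{Remark}
{\it The action of rotations on the cloud is taken from \cite{BQV2} and is not derived here from a molecular Hamiltonian. We have also treated only a single $SU(2)$ multiplet. Entangled collections of multiplets, and the $SU(3)$ multiplets of coloured monopoles, are not covered.}

Under this action, the entropy reaches the Boltzmann value exponentially fast in both kinds of dynamics, at a rate that does not deteriorate with the spin. For fluctuating fields, the best such rate is exactly $2(\gamma_1+\gamma_2)$.

\end{document}
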